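\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\cprod}[2]{\ensuremath{#1\rtimes_{#2}\mathbb{Z}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\Lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Eigenvalues, Projections and Minimal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a minimal suspension flow with base $(X,S)$ and an arbitrary strictly
positive continuous ceiling. By a theorem of Itz\'a-Ortiz, a rescaled trace
maps a subgroup of $K_0(\cprod{C(X)}{S})$ order isomorphically onto the group
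of eigenvalues of the flow. We give a short proof. Each positive eigenvalue is
represented by an explicit projection, made from the overlaps of two partitions
of the real line, and the class of this projection is identified by evaluating
at two fixed points of a universal system. The resulting description of the
minimal time-$t$ maps is proved as well.
\end{abstract}

\section*{Introduction}

The eigenvalues of a minimal flow determine which of its time-$t$ maps are
minimal. For a suspension flow, they can also be read from the $K$-theory of
the base $(X,S)$: B.~Itz\'a-Ortiz \cite[Theorems~2.5 and~2.6]{I} showed that
Connes' isomorphism $\Phi$ embeds them as an ordered subgroup of
$K_0(\cprod{C(X)}{S})$, and that a rescaled trace inverts this embedding. Our
aim is a simpler proof of these theorems, with no restriction on the space $X$
or on the ceiling function.

In \cite{I} the main step is supplied by three theorems of J.~Packer
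\cite[Theorems~1.1, 2.3 and~3.4]{Packer}, which rest on S.~Schwartzman's theory
of asymptotic cycles and cross sections \cite{Sch} and on M.~Rieffel's work on
Morita equivalence. They show that the class of an eigenvector with positive
eigenvalue lies in Schwartzman's positive cone, that $\Phi$ takes it to the
class of a projection, and that this projection has the right trace. The trace
can also be found from the formulas of A.~Connes \cite{C} and R.~Exel
\cite[Theorem~V.11]{E}. That alone does not give the order isomorphism, since a
class with positive trace need not be positive, even for a minimal system
\cite{GK}. When $X$ is a Cantor set and the ceiling is $1$ there are elementary
arguments \cite{CDP,GHH}, but they depend on clopen sets.

The proof below uses no asymptotic cycles, no cross sections and no trace
formula for $\Phi$. Along an orbit, the phase of an eigenvector at the
successive returns to the base is an increasing sequence of real numbers. This
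sequence partitions the line, and so do the integers. The lengths of the
overlaps of the two partitions define a projection: summing them in one way
shows that it is idempotent, and summing them in the other gives its trace. The
space of all such sequences has a suspension homotopy equivalent to a torus, so
the class of the projection is determined by two integers, which we find at two
fixed points. About $\Phi$, which is part of the statement to be proved, we
need only that it is a natural isomorphism.

Proposition~\ref{key}, at which we arrive in this way, is the part of Packer's
work that \cite{I} needs; it is the proof that is offered as new. Our
projection is a matrix relative of Rieffel's projection \cite{R}, of which
H.~Lin and H.~Matui \cite[Section~6]{LM} gave a version for skew products over
Cantor systems. Determining a natural map on a universal example is a standard
method, in the spirit of the axiomatic treatment of the Thom isomorphism in
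\cite{C}.

There are three sections. Section~1 fixes notation and recalls the background.
Section~2 contains the projection and the proofs of the two theorems. In
Section~3 the projection is computed in a simple case and compared with what is
known for Cantor systems.

\section{Preliminaries}

We write $\T$ for the unit circle. Let $(Y,T)$ be a continuous flow on a
compact metric space. A continuous $\chi\colon Y\to\T$ is an \emph{eigenvector}
with \emph{eigenvalue} $\lambda\in\R$ if
$\chi\circ T^t=e^{2\pi i\lambda t}\chi$ for all $t$. The eigenvalues form a
subgroup $\E(Y,T)$ of $\R$. If the flow is minimal, two eigenvectors for the
same eigenvalue differ by a constant factor, because their quotient is
invariant.

The next fact is classical, cf.\ \cite[Proposition~1.5]{I}. We include the
usual argument; it is needed only for Theorem~\ref{timet}.

\begin{proposition}\label{classical}
Let $(Y,T)$ be a minimal flow and let $t\neq0$. Then $T^{1/t}$ fails to be
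minimal if and only if $t$ is a rational multiple of an eigenvalue.
\end{proposition}
\begin{proof}
If $t=m\lambda/k$ with $m,k\in\Z$ and $\chi$ is an eigenvector for $\lambda$,
then $\chi^m$ is nonconstant and $T^{1/t}$-invariant, so $T^{1/t}$ is not
minimal.

Conversely, let $M\ne Y$ be a minimal set for $T^{1/t}$. The closed subgroup
$\{s\colon T^sM=M\}$ contains $1/t$ and is not $\R$, so it equals $c\Z$ for
some $c>0$. The sets $T^sM$ are minimal for $T^{1/t}$, hence $T^sM$ meets
$T^{s'}M$ only if $s-s'\in c\Z$. The map $M\times[0,c]\to Y$,
$(y,s)\mapsto T^sy$, has compact invariant image, so it is onto and is a
quotient map. Thus $\chi(T^sy)=e^{2\pi is/c}$ defines an eigenvector for $1/c$.
As $1/t\in c\Z$, the number $t$ is a rational multiple of $1/c$.
\end{proof}

A \emph{dynamical system} $(X,S)$ is a homeomorphism $S$ of a compact metric
space $X$; it need not be minimal. For a continuous $f\colon X\to(0,\infty)$,
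the \emph{suspension flow with ceiling $f$} is translation in $s$ on the
quotient of $X\times\R$ by the identifications $(x,s+f(x))\sim(Sx,s)$. Its
points are written $[x,s]_f$. For $f=1$ we get the \emph{standard suspension}
$Y_S$, whose points are written $[x,s]$. It carries the function
$z[x,s]=e^{2\pi is}$. A continuous $U\colon Y_S\to\T$ has a homotopy class in
$H^1(Y_S,\Z)$ and, being a unitary, a class in $K_1(C(Y_S))$. As usual we
regard the first group as a subgroup of the second and write $[U]$ for both
classes.

The crossed product $\cprod{C(X)}{S}$ is generated by $C(X)$ and a unitary $u$
with $u^{-1}gu=g\circ S$. An $S$-invariant Borel probability measure $\mu$
gives a trace $\tau_\mu$, which on matrices over the crossed product is
\[
  \tau_\mu\Bigl(\sum_n a_nu^{-n}\Bigr)=\int_X\Tr a_0\,\d\mu,
  \qquad a_n\in C(X,M_N(\C)).
\]
Here $\Tr$ is the unnormalized trace. The induced homomorphism on $K_0$ is also
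denoted by $\tau_\mu$. The positive elements of $K_0$ are the classes of
projections, and subgroups of $K_0$ carry the inherited order.

A continuous equivariant map $\kappa\colon(X,S)\to(X',S')$, not necessarily
onto, induces $*$-homomorphisms
$\cprod{C(X')}{S'}\to\cprod{C(X)}{S}$ and $C(Y_{S'})\to C(Y_S)$ by composition.
We write $\kappa^*$ for these and for their effect on $K$-theory. Connes
\cite[Corollary~V.6]{C} constructed, for every dynamical system, an isomorphism
\[
  \Phi\colon K_1(C(Y_S))\longrightarrow K_0(\cprod{C(X)}{S});
\]
see also \cite{Pas}. We use only two of its properties:
\begin{enumerate}
\item[(a)] $\Phi\circ\kappa^*=\kappa^*\circ\Phi$ for every equivariant map
$\kappa$;
\item[(b)] $\Phi[z]=[1]$ for the one-point system.
\end{enumerate}
Property (a) is built into the construction. Indeed, $\Phi$ is the Thom
isomorphism onto $K_0(C(Y_S)\rtimes\R)$, for which naturality is one of Connes'
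axioms, followed by Green's identification \cite{Gr} of $C(Y_S)\rtimes\R$ with
$(\cprod{C(X)}{S})\otimes\mathcal K(L^2[0,1])$. The latter sends
$k\in C_c(Y_S\times\R)$ to $\sum_nk_nu^{-n}$, where $k_n(x)$ has integral
kernel $k([x,s],n+s'-s)$, so it too commutes with $\kappa^*$. Property (b) is
only a choice of sign, since for a point $\Phi$ is an isomorphism of $\Z[z]$
onto $\Z[1]$. It is the choice made in \cite{I}, as one sees by applying
Theorem~2.5 of that paper to a point.

\section{The Results}

We begin with the universal system. Fix an integer $N\ge3$ and consider the
real sequences $t=(t_n)_{n\in\Z}$ whose gaps satisfy
\[
  1/N\le t_{n+1}-t_n\le N-1 .
\]
Let $\Omega$ be the space of these sequences, where $t$ is identified with
$t+j=(t_n+j)_n$ for each $j\in\Z$, and let $\sigma$ be the shift,
$(\sigma t)_n=t_{n+1}$. Recording $e^{2\pi it_0}$ and the sequence
$\Delta t=(t_{n+1}-t_n)_n$ identifies $\Omega$ with the compact metrizable
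space $\T\times Q$, where $Q=[1/N,N-1]^{\Z}$. Linear interpolation gives a
continuous function on the standard suspension $Y_\sigma$,
\[
  W[t,s]=e^{2\pi i(t_0+s(t_1-t_0))},\qquad 0\le s\le1 .
\]

Let $\ell_n(t)$ be the length of $[t_n,t_{n+1}]\cap[0,1]$. The intervals
$[t_n,t_{n+1}]$ tile the line, and so do the integer translates of $[0,1]$.
Therefore
\begin{equation}\label{count}
  \sum_{n\in\Z}\ell_n(t)=1,\qquad \sum_{j\in\Z}\ell_0(t+j)=t_1-t_0 .
\end{equation}
The column vector $w(r)=N^{-1/2}(e^{2\pi ilr/N})_{l=0}^{N-1}\in\C^N$ has norm
$1$, and $w(r)\perp w(r+k)$ for integers $k$ with $0<|k|<N$. Put
\[
  \xi_n(t)=\sqrt{\ell_n(t)}\;w(t_n),\qquad
  p_n(t)=\sum_{j\in\Z}\xi_0(t+j)\,\xi_n(t+j)^* .
\]
The sum is locally finite and is unchanged when an integer is added to $t$, so
$p_n\in C(\Omega,M_N(\C))$. At most $N+1$ of the intervals $[t_n,t_{n+1}]$
overlap $[0,1]$ in positive length, and they are consecutive, so $p_n=0$ for
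$|n|>N$.

\begin{lemma}\label{projection}
The element $p=\sum_np_nu^{-n}$ of $M_N(\cprod{C(\Omega)}{\sigma})$ is a
projection, and $\Tr p_0(t)=t_1-t_0$.
\end{lemma}
\begin{proof}
For $j,k\in\Z$ we have
\begin{equation}\label{orth}
  \sum_m\xi_m(t+j)^*\,\xi_m(t+k)=\delta_{jk}.
\end{equation}
For $j=k$ this is the first identity in (\ref{count}). If $j\ne k$ and both
$\xi_m(t+j)$ and $\xi_m(t+k)$ are nonzero, then $t_m+j$ and $t_m+k$ lie in
$(1-N,1)$. Hence $|j-k|<N$ and the two vectors are orthogonal.

Now $p_{n-m}(\sigma^mt)=\sum_k\xi_m(t+k)\,\xi_n(t+k)^*$. So the coefficient of
$u^{-n}$ in $p^*$ is $p_{-n}(\sigma^nt)^*=p_n(t)$, and by (\ref{orth}) its
coefficient in $p^2$ is
\[
  \sum_mp_m(t)\,p_{n-m}(\sigma^mt)
  =\sum_{j,k}\xi_0(t+j)\,\delta_{jk}\,\xi_n(t+k)^*=p_n(t).
\]
The formula for $\Tr p_0$ is the second identity in (\ref{count}).
\end{proof}

\begin{lemma}\label{class}
$\Phi[W]=[p]$.
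\end{lemma}
\begin{proof}
Let $Y_Q$ be the standard suspension of the shift on $Q$. The continuous map
\[
  Y_\sigma\to\T\times Y_Q,\qquad [t,s]\mapsto\bigl(W[t,s],[\Delta t,s]\bigr),
\]
is bijective: given $\Delta t$ and $s\in[0,1)$, choosing $W[t,s]$ is the same
as choosing $t_0$ modulo $\Z$. So it is a homeomorphism. The straight-line
contraction of $Q$ to a constant sequence commutes with the shift, and thus
deforms $Y_Q$ onto a circle. It follows that $(W,z)\colon Y_\sigma\to\T^2$ is a
homotopy equivalence. Since $K_1(C(\T^2))$ is generated by the two coordinate
functions and $\Phi$ is onto, there are integers $a,b$ with
\[
  [p]=\Phi\bigl(a[W]+b[z]\bigr).
\]
For $k=1,2$ the sequence $t_n=kn$ is a fixed point of $\sigma$ in $\Omega$. On
the suspension of this point, $W=z^k$. By (a) and (b), the restriction of $[p]$
to the point is therefore $(ak+b)[1]$, which has trace $ak+b$. By
Lemma~\ref{projection} the same restriction has trace $k$. Hence $a+b=1$ and
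$2a+b=2$, that is, $a=1$ and $b=0$.
\end{proof}

The general case follows by pulling back.

\begin{proposition}\label{key}
Let $(X,S)$ be a dynamical system, and let $v\colon X\to\T$ and
$h\colon X\to(0,\infty)$ be continuous functions with $v\circ S=e^{2\pi ih}v$.
Define $U\colon Y_S\to\T$ by $U[x,s]=v(x)e^{2\pi ish(x)}$ for $0\le s\le1$.
Then $\Phi[U]$ is the class of a projection $q$, and
$\tau_\mu(q)=\int_Xh\,\d\mu$ for every $S$-invariant Borel probability
measure $\mu$.
\end{proposition}
\begin{proof}
Choose $N\geq3$ with $1/N\le h\le N-1$. Define $\kappa\colon X\to\Omega$, in
the coordinates $\T\times Q$, by
$\kappa(x)=\bigl(v(x),(h(S^nx))_n\bigr)$. This map is continuous, it is
equivariant because $v\circ S=e^{2\pi ih}v$, and $\kappa^*W=U$. Let
$q=\kappa^*p$. Then $\Phi[U]=[q]$ by (a) and Lemma~\ref{class}, while
$\Tr(p_0\circ\kappa)=h$ by Lemma~\ref{projection}.
\end{proof}

From now on $(Y,T)$ is a minimal suspension flow with base $(X,S)$ and ceiling
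$f$. Given $\lambda\in\E(Y,T)$ with eigenvector $\chi$, put
$v(x)=\chi([x,0]_f)$ and define $U_\lambda\colon Y_S\to\T$ by
\[
  U_\lambda[x,s]=\chi\bigl([x,sf(x)]_f\bigr)=v(x)\,e^{2\pi is\lambda f(x)},
  \qquad 0\le s\le1 .
\]
This is well defined because $[x,f(x)]_f=[Sx,0]_f$, which also gives
$v\circ S=e^{2\pi i\lambda f}v$. Eigenvectors are unique up to a constant, and
they multiply when eigenvalues are added. So $\Gamma(\lambda)=[U_\lambda]$
defines a homomorphism $\Gamma\colon\E(Y,T)\to H^1(Y_S,\Z)$. It is the one
considered in \cite{I}, where it is defined by this formula for $\lambda\ge0$
and extended by additivity. We can now prove the two theorems of that paper.

\begin{theorem}\label{main}
Let $(Y,T)$ be a minimal suspension flow with base $(X,S)$ and strictly
positive continuous ceiling $f$, and set
\[
  \E K(X,S,f)=(\Phi\circ\Gamma)\bigl(\E(Y,T)\bigr)\subset K_0(\cprod{C(X)}{S}).
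\]
For every $S$-invariant Borel probability measure $\mu$, the map
$\tau_{\mu,f}=\tau_\mu/\tau_\mu(f)$ is an order isomorphism of $\E K(X,S,f)$
onto $\E(Y,T)$, ordered as a subgroup of $\R$. Its inverse is
$\Phi\circ\Gamma$.
\end{theorem}
\begin{proof}
Let $\lambda>0$ be an eigenvalue. Proposition~\ref{key}, with $h=\lambda f$,
shows that $\Phi\Gamma(\lambda)$ is positive and that
$\tau_{\mu,f}(\Phi\Gamma(\lambda))=\lambda$. By additivity this equality holds
for all eigenvalues. So $\Phi\circ\Gamma$ and $\tau_{\mu,f}$ are mutually
inverse isomorphisms between $\E(Y,T)$ and $\E K(X,S,f)$. We have just seen
that the first preserves positivity. So does the second, being a positive
multiple of a trace.
\end{proof}

\begin{theorem}\label{timet}
In the setting of Theorem~\ref{main}, the formula
$r\otimes x\mapsto r\,\tau_{\mu,f}(x)$ defines an injective $\Q$-linear map
$\Q\otimes\E K(X,S,f)\to\R$ with range
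\[
  \{0\}\cup\bigl\{t\ne0\colon T^{1/t}\text{ is not minimal}\bigr\}.
\]
In particular, this set is a countable $\Q$-linear subspace of $\R$.
\end{theorem}
\begin{proof}
Every element of the tensor product has the form $\frac1k\otimes x$. By
Theorem~\ref{main}, the map is therefore injective and its range consists of
the rational multiples of eigenvalues. By Proposition~\ref{classical} this is
the displayed set. It is countable because $K_0$ of a separable C*-algebra is
countable.
\end{proof}

\section{Examples}

The projection of Proposition~\ref{key} becomes transparent when all the $t_n$
are integers. We treat this case first, and then use it to recover the known
picture for Cantor systems. For a continuous $g\colon X\to\Z$, write $[g]$ for
the class $\sum_kk\,[1_{g^{-1}(k)}]$ in $K_0(\cprod{C(X)}{S})$, and put
$V_g[x,s]=e^{2\pi isg(x)}$ for $0\le s\le1$.

\begin{example}\label{integer}
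For every dynamical system $(X,S)$ and every continuous $g\colon X\to\Z$, we
have $\Phi[V_g]=[g]$.
\end{example}
Both sides are additive in $g$, so we may assume that $g\ge1$. Take $v=1$ and
$h=g$ in Proposition~\ref{key}. All the $t_n$ are integers, so exactly one of
the intervals $[t_n,t_{n+1}]$ overlaps $[0,1]$ in positive length. Hence only
$p_0$ contributes to $q$, and
\[
  q(x)=\sum_{j=0}^{g(x)-1}w(-j)\,w(-j)^* .
\]
This is a locally constant projection of rank $g(x)$, so $[q]=[g]$.
\hfill$\Box$

\begin{example}
Let $(X,S)$ be a minimal Cantor system and let $\lambda$ be an eigenvalue of
its suspension with ceiling $f$. Then $\Phi\Gamma(\lambda)=[g]$ for a
continuous $g\colon X\to\Z$ such that $g-\lambda f$ is a real coboundary.
\end{example}
Since $X$ is totally disconnected, $v=e^{2\pi i\theta}$ for some continuous
$\theta\colon X\to\R$. The function $g=\lambda f+\theta-\theta\circ S$ takes
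integer values, and
\[
  (U_\lambda/V_g)[x,s]=e^{2\pi i((1-s)\theta(x)+s\theta(Sx))}
\]
has a continuous logarithm on $Y_S$. So $[U_\lambda]=[V_g]$, and
Example~\ref{integer} applies. For $f=1$ and $0<\lambda<1$, this is the class
that T.~Giordano, D.~Handelman and M.~Hosseini attach to $\lambda$ in
\cite[Section~2]{GHH}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{C} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed
products of a C*-algebra by an action of $\R$}, Adv. Math. \textbf{39} (1981),
31--55.

\bibitem{CDP} M.~I.~Cortez, F.~Durand and S.~Petite, \emph{Eigenvalues and
strong orbit equivalence}, Ergodic Theory Dynam. Systems \textbf{36} (2016),
2419--2440.

\bibitem{E} R.~Exel, \emph{Rotation numbers for automorphisms of C*-algebras},
Pacific J. Math. \textbf{127} (1987), 31--89.

\bibitem{GK} J.~Giol and D.~Kerr, \emph{Subshifts and perforation}, J. Reine
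Angew. Math. \textbf{639} (2010), 107--119.

\bibitem{GHH} T.~Giordano, D.~Handelman and M.~Hosseini, \emph{Orbit
equivalence of Cantor minimal systems and their continuous spectra}, Math. Z.
\textbf{289} (2018), 1199--1218.

\bibitem{Gr} P.~Green, \emph{The structure of imprimitivity algebras},
J. Funct. Anal. \textbf{36} (1980), 88--104.

\bibitem{I} B.~A.~Itz\'a-Ortiz, \emph{Eigenvalues, $K$-theory and minimal
flows}, Canad. J. Math. \textbf{59} (2007), 596--613. Numbering as in
arXiv:math/0410426.

\bibitem{LM} H.~Lin and H.~Matui, \emph{Minimal dynamical systems on the
product of the Cantor set and the circle}, Comm. Math. Phys. \textbf{257}
(2005), 425--471.

\bibitem{Packer} J.~A.~Packer, \emph{$K$-theoretic invariants for C*-algebras
associated to transformations and induced flows}, J. Funct. Anal. \textbf{67}
(1986), 25--59.

\bibitem{Pas} W.~L.~Paschke, \emph{On the mapping torus of an automorphism},
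Proc. Amer. Math. Soc. \textbf{88} (1983), 481--485.

\bibitem{R} M.~A.~Rieffel, \emph{C*-algebras associated with irrational
rotations}, Pacific J. Math. \textbf{93} (1981), 415--429.

\bibitem{Sch} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. (2)
\textbf{66} (1957), 270--284.

\end{thebibliography}

\end{document}
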